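\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\fm{{\mathfrak m}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tails}{tails}
\def\uExt{\operatorname{\underline{Ext}}}
\def\uHom{\operatorname{\underline{Hom}}}
\def\uCM{\operatorname{\underline{CM}}}
\def\Projn{\operatorname{Proj_{nc}}}
\def\fmod{\operatorname{mod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
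\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of noncommutative conics by self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $0$, Hu, Mori and Wu found a bijection between noncommutative central conics and $4$-dimensional Frobenius algebras. We remove from this theorem the centrality of the equation, the ambient quantum plane, and all conditions on the field. More generally, we classify the Koszul algebras satisfying the Artin--Schelter Gorenstein condition in dimension $2$ with parameter $1$. Up to graded Morita equivalence they correspond to the self-injective algebras $C$ of dimension at least $4$, and up to isomorphism to the pairs $(C,\theta)$ with $\theta\in\Aut C$. The noetherian ones are those with $\dim C=4$, and each of them is graded Morita equivalent to a central conic. In contrast, for every $n\geq 4$ we construct a noncommutative quadric hypersurface in $n$ variables which is not graded Morita equivalent to any central one.
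\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The base field $k$ is arbitrary unless we say otherwise. Algebras are $k$-algebras, and equivalences of categories are $k$-linear.

In noncommutative algebraic geometry, projective spaces are replaced by the noncommutative projective schemes \cite{AZ} of quantum polynomial algebras. Their simplest nonlinear subschemes are the quadric hypersurfaces, studied in \cite{SV,MU}. We begin by fixing the terminology.

\begin{definition}
A connected graded algebra $A$ is \emph{of type $(d,\ell)$} if
$$
\uExt^i_A(k,A)\cong\uExt^i_{A^o}(k,A)\cong\begin{cases}k(\ell)&\text{if } i=d,\\0&\text{if } i\neq d.\end{cases}
$$
An \emph{$n$-dimensional quantum polynomial algebra} is a noetherian connected graded algebra $S$ of global dimension $n$ and of type $(n,n)$ with $H_S(t)=(1-t)^{-n}$. We write $\cA_{n,1}$ (resp.\ $\cA^c_{n,1}$) for the set of isomorphism classes of graded algebras $S/(f)$, where $S$ is such an algebra and $f\in S_2$ is regular and normal (resp.\ regular and central). For $A\in\cA_{3,1}$ (resp.\ $A\in\cA^c_{3,1}$), we call $\Projn A$ a \emph{noncommutative conic} (resp.\ a \emph{noncommutative central conic}). We write $A\sim A'$ if $\GrMod A\cong\GrMod A'$.
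\end{definition}

Smith and Van den Bergh \cite{SV} attached a finite dimensional algebra $C(A)$ to a central quadric hypersurface $A$, and Mori and Ueyama \cite{MU} extended the construction to all $A\in\cA_{n,1}$. Building on \cite{HMM,HMTW}, Hu, Mori and Wu \cite[Corollary 5.14]{HMW} proved that $A\mapsto C(A)$ gives a bijection between noncommutative central conics and $4$-dimensional Frobenius algebras, for $k$ algebraically closed of characteristic $0$. Their proof computes the central quadratic elements of all $3$-dimensional quantum polynomial algebras. They asked whether every $A\in\cA_{3,1}$ is graded Morita equivalent to an algebra in $\cA^c_{3,1}$ \cite[Remark 4.22]{HMW}. Mori, Ueyama and Wu raised the same question for $\cA_{4,1}$ \cite[Section 1]{MUW}. Recently Chen, Li and Wu \cite[Theorem 1.5]{CLW} treated the \emph{smooth} conics with normal equations, for $k$ algebraically closed of characteristic not $2$. They showed that the coordinate rings correspond to the conjugacy classes of $\mathrm{PGL}_2(k)$ and of $S_4$.

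In this paper we answer both questions, and we classify all noncommutative conics, smooth or not. It is convenient to forget the ambient plane and to work with the following larger class.

\begin{definition}
Let $\cG$ be the set of isomorphism classes of Koszul algebras of type $(2,1)$. No growth or chain condition is imposed.
\end{definition}

We have $\cA_{3,1}\subset\cG$, and the definition of $C(A)$ extends to $\cG$ (Definition \ref{def.CA}). In the other direction we use the following construction.

\begin{definition}
For a finite dimensional algebra $C$, put $\overline C=C/k1$ and
$$
\Cas(C)=\Big\{\sum_s a_s\otimes b_s\in C\otimes C\ \Big|\ \sum_s ca_s\otimes b_s=\sum_s a_s\otimes b_sc\ \text{ for all } c\in C\Big\}.
$$
The \emph{Casimir algebra} $A(C)$ is the quotient of the tensor algebra $T(\overline C)$ by the image of $\Cas(C)$ in $\overline C\otimes\overline C$. Every $\theta\in\Aut C$ acts on $A(C)$, and $A(C)^\theta$ denotes the Zhang twist.
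\end{definition}

Our main result is the following.

\begin{theorem}[Theorems \ref{thm.class} and \ref{thm.noeth}]\label{intro.main}
\leavevmode
\begin{enumerate}
\item The map $(C,\theta)\mapsto A(C)^\theta$ is a bijection onto $\cG$ from the set of isomorphism classes of pairs consisting of a self-injective algebra $C$ with $4\le\dim C<\infty$ and an automorphism $\theta$ of $C$.
\item The map $A\mapsto C(A)$ is a bijection from $\cG/\!\sim$ onto the set of isomorphism classes of self-injective algebras $C$ with $4\le \dim C<\infty$.
\item An algebra $A\in\cG$ is noetherian if and only if $\dim C(A)=4$, if and only if $A\sim A'$ for some $A'\in\cA^c_{3,1}$.
\end{enumerate}
\end{theorem}

The case of dimension $4$ gives the bijection of \cite{HMW} without its hypotheses.

\begin{theorem}[Corollary \ref{cor.bij}]
Over any field, the following sets of isomorphism classes coincide, and they are in bijection with the set of isomorphism classes of $4$-dimensional Frobenius algebras:
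\begin{itemize}
\item[(i)] noncommutative central conics;
\item[(ii)] noncommutative conics;
\item[(iii)] the schemes $\Projn A$, where $A$ is a noetherian Koszul algebra of type $(2,1)$.
\end{itemize}
\end{theorem}

We also determine which pairs $(C,\theta)$ belong to $\cA_{3,1}$ and which belong to $\cA^c_{3,1}$ (Theorem \ref{thm.iso}). This classifies the coordinate rings themselves and contains the classification of \cite{CLW}. The Koszul hypothesis cannot be dropped (Example \ref{ex.nonK}), and the reduction to central equations fails in every higher dimension.

\begin{theorem}[Theorems \ref{thm.noeth} and \ref{thm.counter}]
Let $k$ be algebraically closed of characteristic not $2$, and let $n\geq3$. Every algebra in $\cA_{n,1}$ is graded Morita equivalent to an algebra in $\cA^c_{n,1}$ if and only if $n=3$.
\end{theorem}

The proofs do not use the list of $3$-dimensional quantum polynomial algebras. We show that the Koszul dual of $A\in\cG$ is cut out of its graded quotient ring by a single linear form, and that a twist by the Nakayama automorphism of this form leaves an algebra depending only on $C(A)$.

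Several ingredients have precedents. For commutative $C$, the algebra $B(C)$ of Section \ref{sec.dual} is the coordinate ring of the Casnati--Ekedahl embedding of $\operatorname{Spec}C$ in $\mathbb P^{\dim C-2}$ \cite{CE}. Graded quotient rings of noetherian AS-Gorenstein algebras of dimension one are studied in \cite{IKU}. Casimir relations of Frobenius algebras occur in the generalized preprojective algebras of \cite{TP,K}, and \cite{TP} proves that these are noetherian for commutative Frobenius algebras of rank $4$. The syzygy computation in Section \ref{sec.kos} is modeled on the reflection functors of quiver theory.

\section{Preliminaries}

\subsection{Twists and quadratic duals}

Graded algebras are $\ZZ$-graded and locally finite, and modules are right modules unless stated otherwise. We put $M(j)_i=M_{i+j}$ and write $M^*$ for the graded $k$-dual. For noetherian $A$ we have $\Projn A=(\tails A,\cA)$, where $\cA$ is the image of $A$ in the category $\tails A$ of finitely generated graded modules modulo finite dimensional ones. An isomorphism of such pairs is an equivalence preserving the distinguished objects.

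For a graded automorphism $\sigma$ of $A$, the twist $A^\sigma$ has the product $a*b=a\sigma^i(b)$ for $a\in A_i$. We have $A^\sigma\sim A$, and twisting preserves the Koszul and noetherian properties \cite{Z}. If $A$ is quadratic, then $(A^\sigma)^!\cong(A^!)^{(\sigma^*)^{-1}}$. The next lemma is Zhang's theorem, with twisting systems written out on generators and relations.

\begin{lemma}[{\cite[Theorems 1.1--1.4]{Z}}]\label{lem.Z}
Let $A=T(V)/(R)$ and $A'=T(V')/(R')$ be quadratic algebras with $V\neq0$. Then $A\sim A'$ if and only if there are linear isomorphisms $g_i:V\to V'$ such that $(g_i\otimes g_{i+1})(R)=R'$ for all $i\in\ZZ$. In this case some equivalence sends each submodule $A_{\geq r}\subset A$ to $A'_{\geq r}\subset A'$, and $\Projn A\cong\Projn A'$ if the algebras are noetherian.
\end{lemma}

Replacing $g_i$ by $(g_i^*)^{-1}$, we see that $A\sim A'$ if and only if $A^!\sim A'^!$. The following two lemmas are well known.

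\begin{lemma}\label{lem.type}
A Koszul algebra $A$ is of type $(d,\ell)$ if and only if $A^!$ is of type $(d-\ell,-\ell)$.
\end{lemma}

\begin{proof}
Let $e\in A_1^!\otimes A_1$ be the canonical element. Applying $\uHom_A(-,A)$ to the Koszul resolution of $k$ gives $A^!\otimes A$ with right multiplication by $e$ as differential. Here $A^!_i\otimes A_p$ has cohomological degree $i$ and internal degree $p-i$. The same complex computes $\uExt_{A^!}(k,A^!)$, with $A^!_i\otimes A_p$ in cohomological degree $p$ and internal degree $i-p$. The argument for left modules is identical.
\end{proof}

\begin{lemma}\label{lem.hyp}
Let $P$ be a Koszul algebra, let $f\in P_2$ be regular and normal, and write $A=P/(f)=T(V)/(R)$. Let $f^!=\epsilon\in R^*=A_2^!$ be the functional which kills the relations of $P$ and takes the value $1$ on a lift of $f$.
\begin{enumerate}
\item $A$ is Koszul. If $P$ is of type $(d,\ell)$, then $A$ is of type $(d-1,\ell-2)$.
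\item $f^!$ is regular and normal, and $A^!/(f^!)=P^!$.
\item If $f$ is central, then $f^!$ is central, that is,
\begin{equation}\label{eq.central}
(\epsilon\otimes1)(\omega)=(1\otimes\epsilon)(\omega)\qquad\text{for all }\omega\in(R\otimes V)\cap(V\otimes R)=(A_3^!)^*.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 1.2]{ST} together with Rees' lemma, and (2) is \cite[Corollary 1.4]{ST}. For (3), the image of $\omega$ in $P_3$ equals both $f\cdot(\epsilon\otimes1)(\omega)$ and $(1\otimes\epsilon)(\omega)\cdot f$, and $f$ is central and regular.
\end{proof}

Quantum polynomial algebras are Koszul \cite[Theorem 5.11]{Sm}, so $\cA_{3,1}\subset\cG$.

\subsection{Self-injective algebras}

Let $C$ be a finite dimensional algebra. We write $D=C^*$, with the bimodule structure $(cvc')(a)=v(c'ac)$. Recall that $C$ is self-injective if and only if $D$ is an invertible bimodule. It is Frobenius if and only if $D\cong C$ as right, or equivalently as left, modules. Both properties can be tested over $\bar k$. For a finite dimensional module $M$, adjunction gives
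\begin{equation}\label{eq.adj}
\Hom_C(M,C)\cong(M\otimes_CD)^*,\qquad g\mapsto\big(y\otimes v\mapsto v(g(y))\big).
\end{equation}

\begin{lemma}\label{lem.delta}
Let $k$ be algebraically closed and let $C$ be self-injective of dimension $m$. Let $\delta$ be the maximum of $\dim(\Sigma\otimes_CD)/\dim\Sigma$ over all simple modules $\Sigma$. Then $\dim(M\otimes_CD)\le\delta\dim M$ for every finite dimensional $M$. Moreover, either $\delta=1$ and $C$ is Frobenius, or $\delta>1$ and $m\geq2\delta+3$.
\end{lemma}

\begin{proof}
The functor $-\otimes_CD$ is exact and permutes the simple modules. This gives the inequality, and also $\delta\geq1$. By \eqref{eq.adj}, $\Sigma$ has multiplicity $d=\dim(\Sigma\otimes_CD)$ in the socle of $C$, while its multiplicity in the socle of $D$ is $\dim\Sigma$. If $\delta=1$, these numbers agree for all $\Sigma$, so the injective modules $C$ and $D$ are isomorphic.

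Suppose that $\delta>1$ and that $\Sigma$ attains the maximum, so $d\geq\max(2,\delta)$. If $\Sigma$ were projective, it would be injective, and $d$ would be its multiplicity $\dim\Sigma$ as a summand of $C$. Hence $\Sigma$ is not projective, and its isotypic component in the socle lies in the radical of $C$. The semisimple quotient of $C$ has the distinct simple modules $\Sigma$ and $\Sigma\otimes_CD$. Therefore $m\geq d+d^2+1\geq2d+3\geq 2\delta+3$.
\end{proof}

In particular, over any field, self-injective algebras of dimension at most $4$ are Frobenius.

\section{Algebras of type $(1,-1)$}\label{sec.dual}

By Lemma \ref{lem.type}, the duals of the algebras in $\cG$ are the Koszul algebras of type $(1,-1)$. In this section we determine their shape.

\subsection{Graded quotient rings}

A graded algebra $L$ is \emph{strongly graded} if $L_1L_{-1}=L_{-1}L_1=L_0$. We use the following standard consequences. The $L_i$ are invertible $L_0$-bimodules, $L_i\otimes_{L_0}L_j\cong L_{i+j}$, and $\Hom_{L_0}(L_r,L_{r+i})=L_i$. A graded $L$-module is zero as soon as one of its components is zero.

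For a connected graded algebra $B$, put
$$
Q(B)=\varinjlim_r\,\uHom_B(B_{\geq r},B).
$$
This is a graded ring under composition, and left multiplication gives a map $B\to Q(B)$.

\begin{lemma}\label{lem.Q}
If $B$ is a graded subalgebra of a strongly graded algebra $L$ and $B_i=L_i$ for $i\gg0$, then left multiplication gives an isomorphism $L\cong Q(B)$.
\end{lemma}

\begin{proof}
The map is injective, since $yL_r=0$ implies $y=0$. Let $\phi:B_{\geq r}\to B$ have degree $i$, where $r$ is so large that $B_{\geq r}=L_{\geq r}$. For $x,b\in L_r$ and $c\in L_0$ we have $\phi(xc)b=\phi(xcb)=\phi(x)cb$. So $\phi|_{L_r}$ is $L_0$-linear, and is left multiplication by some $y\in L_i$. Then $\phi$ agrees with $y$ on $L_rL_{\geq r}=B_{\geq2r}$.
\end{proof}

\begin{remark}\label{rem.loc}
Suppose that $B$ is generated in degree $1$, and that $w\in B_2$ is regular and normal with $\dim B/(w)<\infty$. Then $B[w^{-1}]$ agrees with $B$ in large degrees, and it is strongly graded because $w\in B_1B_1$. So $Q(B)=B[w^{-1}]$.
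\end{remark}

For $A\in\cA_{n,1}$, the following definition therefore agrees with the usual one, $C(A)=A^![(f^!)^{-1}]_0$.

\begin{definition}\label{def.CA}
For a Koszul algebra $A$, put $C(A)=Q(A^!)_0=\varinjlim_r\End_{\GrMod A^!}(A^!_{\geq r})$.
\end{definition}

\subsection{Dualizing pairs}

\begin{definition}
A \emph{dualizing pair} $(L,\lambda)$ consists of a nonzero strongly graded algebra $L$ and a linear form $\lambda:L_1\to k$ such that all the pairings $L_i\times L_{1-i}\to k$, $(x,y)\mapsto\lambda(xy)$, are perfect. We attach to it the connected graded subalgebra
$$
B(L,\lambda)=k\oplus\ker\lambda\oplus L_2\oplus L_3\oplus\cdots .
$$
Its \emph{Nakayama automorphism} is the graded linear bijection $\mu$ of $L$ defined by $\lambda(xy)=\lambda(y\mu(x))$.
\end{definition}

As for Frobenius algebras, $\mu$ is an algebra automorphism with $\lambda\mu=\lambda$, and it is unchanged when $\lambda$ is rescaled. In particular, $\mu$ preserves $B(L,\lambda)$.

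\begin{proposition}\label{prop.struct}
Let $B$ be a connected graded algebra of type $(1,-1)$ generated in degree $1$. Then $B=B(L,\lambda)$ for a dualizing pair with $L=Q(B)$.
\end{proposition}

\begin{proof}
Put $\fm=B_{\geq1}$ and $L=Q(B)$. On finite dimensional graded modules, $\uHom_B(-,B)$ vanishes and $\uExt^1_B(-,B)$ is exact, and the latter sends $k(-j)$ to $k(j-1)$. Thus $B\to L$ and all transition maps in the definition of $L$ are injective. Since $\uHom_B(B_{\geq r},B)/B\cong\uExt^1_B(B/B_{\geq r},B)$, we obtain
\begin{equation}\label{eq.dim}
\dim(L/B)_i=\dim B_{1-i}\qquad(i\in\ZZ).
\end{equation}
So $L$ is locally finite, $L_i=B_i$ for $i\geq2$, and $B_1$ is the kernel of a nonzero form $\lambda$ on $L_1$.

By construction, every $x\in L$ satisfies $xB_{\geq r}\subset B$ for $r\gg0$, and $xB_{\geq r}=0$ only if $x=0$. We claim that
\begin{equation}\label{eq.tf}
x\fm=0\ \text{ or }\ \fm x=0\quad\Longrightarrow\quad x=0 .
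\end{equation}
The first case is clear. In the second, $xB_{\geq r}$ lies in the left socle of $B$, which is zero.

By \eqref{eq.tf}, the right socle $\{x\in L\mid x\fm\subset B\}/B$ of $L/B$ embeds in $\uHom_B(\fm,B)/B\cong\uExt^1_B(k,B)$. Likewise the left socle embeds in $\uExt^1_{B^o}(k,B)$. Both socles are therefore equal to $(L/B)_1$. As $L/B$ is bounded above, every $x\in L_i\setminus B_i$ satisfies $\lambda(xB_{1-i})\neq0$ and $\lambda(B_{1-i}x)\neq0$. By \eqref{eq.dim}, $\lambda$ induces perfect pairings on $(L/B)_i\times B_{1-i}$ and on $B_i\times(L/B)_{1-i}$. Hence the pairing on $L_i\times L_{1-i}$ is perfect.

Finally, let $x\in L_1$ satisfy $\lambda(xL_1L_{-1})=0$. Then $xL_1=0$, so $x\fm=0$, and $x=0$ by \eqref{eq.tf}. This proves $L_1L_{-1}=L_0$. The equality $L_{-1}L_1=L_0$ follows in the same way.
\end{proof}

\begin{proposition}\label{prop.conv}
If $(L,\lambda)$ is a dualizing pair and $B=B(L,\lambda)$ is Koszul, then $B$ is of type $(1,-1)$.
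\end{proposition}

\begin{proof}
The subspace $B\subset L$ is its own orthogonal for the pairing. So $x\mapsto\lambda(x\,\cdot\,)$ gives isomorphisms $L\cong L^*(-1)$ and $L/B\cong B^*(-1)$ of right $B$-modules. The module $k$ has a resolution by finitely generated free modules, and $L/B$ is bounded above. Therefore each $\Tor^B_i(k,L)$ is bounded above. It is also a graded right $L$-module, so it is zero. Hence $\uExt^i_B(k,L^*)\cong\Tor_i^B(k,L)^*=0$ for all $i$, and
$$
\uExt^i_B(k,B)\cong\uExt^{i-1}_B(k,B^*)(-1).
$$
This is $k(-1)$ for $i=1$ and zero otherwise. The left-hand statement is symmetric.
\end{proof}

\subsection{A normal form}

Let $C$ be self-injective. Since $D$ is invertible, its tensor powers over $C$ form a strongly graded algebra $\Gamma=\bigoplus_{i\in\ZZ}D^{\otimes i}$. Define $\lambda_C:D\to k$ by $\lambda_C(v)=v(1)$.

The pair $(\Gamma,\lambda_C)$ is dualizing. Indeed, the pairings between $\Gamma_0$ and $\Gamma_1$ are evaluation. If $x\in\Gamma_i$ is orthogonal to $\Gamma_{1-i}=\Gamma_{-i}\Gamma_1$, then $x\Gamma_{-i}=0$, so $x=0$; the other side is similar. We put
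$$
B(C)=B(\Gamma,\lambda_C)=k\oplus\overline C{}^*\oplus(D\otimes_CD)\oplus(D\otimes_CD\otimes_CD)\oplus\cdots .
$$
An automorphism $\theta$ of $C$ acts on $D$ by $v\mapsto v\circ\theta^{-1}$. It thus acts on $\Gamma$ and preserves $\lambda_C$.

\begin{proposition}\label{prop.normal}
\leavevmode
\begin{enumerate}
\item For $\theta\in\Aut C$, the pair $(\Gamma^\theta,\lambda_C)$ is dualizing, and $B(\Gamma^\theta,\lambda_C)=B(C)^\theta$. Its Nakayama automorphism acts as $\theta^{-1}$ in all nonnegative degrees.
\item Let $(L,\lambda)$ be a dualizing pair with Nakayama automorphism $\mu$. Then $C=L_0$ is self-injective, and $B(L,\lambda)\cong B(C)^\theta$ for $\theta=\mu^{-1}|_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first two assertions are immediate. For $c\in C$ and $v\in D$, we have $\lambda_C(c*v)=v(c)$ and $\lambda_C(v*c)=v(\theta(c))$. Thus $\mu(c)=\theta^{-1}(c)$ and $\mu(v)=v\circ\theta$, and these elements generate $\Gamma^\theta_{\geq0}$.

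(2) The twist $L^\mu$ is strongly graded with degree zero part $C$. Define a linear bijection $\psi:L^\mu_1\to D$ by $\psi(x)(a)=\lambda(ax)$. It is a bimodule map, because
$$
\psi(c*x*c')(a)=\lambda(acx\mu(c'))=\lambda(c'acx)=\psi(x)(c'ac).
$$
So $D$ is invertible, $C$ is self-injective, and $\psi$ extends to an isomorphism $L^\mu_{\geq0}\cong\Gamma_{\geq0}$. As $\lambda_C\psi=\lambda$, it restricts to $B(L,\lambda)^\mu\cong B(C)$. Since $\psi(\mu(x))=\psi(x)\circ\mu^{-1}|_C$, the automorphism $\mu$ corresponds to the action of $\theta^{-1}$. Twisting back by $\mu^{-1}$ gives the result.
\end{proof}

\section{Casimir algebras}\label{sec.kos}

Let $C$ be self-injective of dimension $m$, and put $B=B(C)$ and $V=B_1=\{v\in D\mid v(1)=0\}$. We prove that $B$ is Koszul exactly when $m\geq4$.

\subsection{Large pairs}

In this subsection $k$ is algebraically closed and $m\geq4$. Call $c\in C$ \emph{good} if $U_c=k+kc$ is $2$-dimensional and contains no nonzero right ideal of $C$.

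\begin{lemma}\label{lem.good}
Every subspace of $C$ of codimension at most $1$ contains a good element.
\end{lemma}

\begin{proof}
Suppose that $c\notin k$ is not good. A nonzero right ideal in $U_c$ cannot contain $1$, so it is $1$-dimensional. Thus $c\in k+I_\Sigma$, where $\Sigma$ is one of the finitely many $1$-dimensional modules and $I_\Sigma$ is its isotypic component in the socle of $C$. By \eqref{eq.adj} and Lemma \ref{lem.delta}, $\dim I_\Sigma\le\delta\le m-3$. So the elements which are not good lie in finitely many subspaces of dimension at most $m-2$. As $k$ is infinite, these cannot cover a hyperplane.
\end{proof}

\begin{definition}
A \emph{large pair} $(Y,M)$ consists of a finite dimensional $C$-module $M$ and a subspace $Y\subset M$ such that $Y+Yc=M$ for every good $c$. We attach to it the graded $B$-submodule
$$
X(Y,M)=Y\oplus\bigoplus_{i\geq1}M\otimes_C\Gamma_i\ \subset\ M\otimes_C\Gamma .
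$$
\end{definition}

\begin{lemma}\label{lem.surj}
Let $(Y,M)$ be a large pair, let $c$ be good, and let $U_c^\perp\subset D$ be the annihilator of $U_c$. Then the natural map $Y\otimes U_c^\perp\to M\otimes_CD$ is surjective.
\end{lemma}

\begin{proof}
By \eqref{eq.adj}, a functional vanishing on the image is a homomorphism $g:M\to C$ with $g(Y)\subset U_c$. Put $Z=g(Y)$. The right ideal $I=g(M)$ equals $Z+Zc'$ for every good $c'$.

If $Z=U_c$, take $c'=c$. Then $1\in I=k+kc+kc^2$, contradicting $m\geq4$. If $Z=kz\neq0$, then $\dim I\le2$, so the subspace $\{c'\in C\mid zc'\in kz\}$ has codimension at most $1$. It contains a good element by Lemma \ref{lem.good}. Hence $I=kz\subset U_c$, contradicting the goodness of $c$. Therefore $Z=0$, and $g=0$.
\end{proof}

\begin{lemma}\label{lem.syz}
For every large pair $(Y,M)$, there are a large pair $(Y',M')$ and an exact sequence of graded $B$-modules
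$$
0\to X(Y',M')(-1)\to Y\otimes B\to X(Y,M)\to0 .
$$
\end{lemma}

\begin{proof}
The map $Y\otimes C\to M$ is surjective; let $N$ be its kernel. Each $\Gamma_i$ is projective as a left $C$-module, so we have exact sequences
$$
0\to N\otimes_C\Gamma_i\to Y\otimes\Gamma_i\to M\otimes_C\Gamma_i\to0 .
$$
Thus $Y\otimes B\to X(Y,M)$ is surjective in degrees $\geq2$. It is bijective in degree $0$, and surjective in degree $1$ by Lemma \ref{lem.surj}, since $U_c^\perp\subset V$. Put
$$
M'=N\otimes_CD\subset Y\otimes D,\qquad Y'=M'\cap(Y\otimes V).
$$
The kernel is then $X(Y',M')(-1)$, and it remains to show that $(Y',M')$ is large.

Let $c$ be good. Define $p,q:Y\otimes D\to Y$ by $p(y\otimes v)=v(1)y$ and $q(y\otimes v)=v(c)y$. Then $q(u)=p(uc)$ and $Y'=M'\cap\ker p$. The map $(p,q):Y\otimes D\to Y\oplus Y$ is surjective with kernel $Y\otimes U_c^\perp$. By Lemma \ref{lem.surj}, $M'+Y\otimes U_c^\perp=Y\otimes D$, so $(p,q)$ is still surjective on $M'$. Given $u\in M'$, choose $u'\in M'$ with $p(u')=0$ and $q(u')=p(u)$. Then $u'$ and $u-u'c$ lie in $Y'$, so $u\in Y'+Y'c$.
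\end{proof}

\subsection{The Koszul property and growth}

The field $k$ is again arbitrary. If $C$ is Frobenius, then $\dim\Gamma_i=m$ for all $i\geq0$, so
\begin{equation}\label{eq.hilb}
H_B(t)=\frac{1+(m-2)t+t^2}{1-t}.
\end{equation}

\begin{theorem}\label{thm.kos}
Let $C$ be a self-injective algebra of dimension $m$.
\begin{enumerate}
\item $B(C)$ is Koszul if and only if $m\geq4$. In this case $B(C)^!\cong A(C)$, compatibly with the actions of $\Aut C$.
\item If $m\geq5$, then $\dim A(C)_j\geq2^j$ for all $j\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constructions commute with field extension, so we may assume $k=\bar k$ when proving the Koszul property and the inequality.

(1) If $m\le3$, then $C$ is Frobenius. By \eqref{eq.hilb}, the series $1/H_B(-t)$ has coefficient $-1$ at $t^2$ for $m=1,2$, and at $t^3$ for $m=3$. So $B$ is not Koszul.

Let $m\geq4$. The pair $(V,D)$ is large: $V$ is a hyperplane, and $Vc\subset V$ only if $c\in k$. Moreover $B_{\geq1}=X(V,D)(-1)$. Starting from $(Y_1,M_1)=(V,D)$, Lemma \ref{lem.syz} produces large pairs $(Y_j,M_j)$ and a linear resolution
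$$
\cdots\to Y_2\otimes B(-2)\to Y_1\otimes B(-1)\to B\to k\to0 .
$$
Hence $B$ is Koszul. Its dual is generated by $V^*=\overline C$, and its relation space is the image of $B_2^*\to\overline C\otimes\overline C$. Now $B_2^*=(D\otimes_CD)^*$ consists of the tensors in $C\otimes C$ on which $vc\otimes v'$ and $v\otimes cv'$ agree for all $v,v',c$. This space is $\Cas(C)$.

(2) We have $\dim A(C)_j=\dim Y_j$ for $j\geq 1$, and $\dim M_j\le2\dim Y_j$ because the pair is large. The exact sequence of Lemma \ref{lem.syz} in degree $1$ gives
$$
\dim Y_{j+1}=(m-1)\dim Y_j-\dim(M_j\otimes_CD)\geq(m-1-2\delta)\dim Y_j .
$$
For $m\geq5$, Lemma \ref{lem.delta} gives $m-1-2\delta\geq2$ in both of its cases.
\end{proof}

\section{Main results}

We first prove parts (1) and (2) of Theorem \ref{intro.main}. Two pairs $(C,\theta)$ and $(C',\theta')$ are isomorphic if some algebra isomorphism $C\to C'$ intertwines $\theta$ and $\theta'$.

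\begin{theorem}\label{thm.class}
\leavevmode
\begin{enumerate}
\item The algebras in $\cG$ are exactly the algebras $A(C)^\theta$, where $C$ is self-injective of finite dimension at least $4$ and $\theta\in\Aut C$. The algebra $A(C)^\theta$ determines the pair $(C,\theta)$ up to isomorphism, and $C(A(C)^\theta)\cong C$.
\item For $A,A'\in\cG$, we have $A\sim A'$ if and only if $C(A)\cong C(A')$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm.kos}, $A(C)^\theta$ is Koszul with dual $B(C)^\theta=B(\Gamma^\theta,\lambda_C)$. This dual is of type $(1,-1)$ by Proposition \ref{prop.conv}, so $A(C)^\theta\in\cG$ by Lemma \ref{lem.type}.

Conversely, let $A\in\cG$. By Lemma \ref{lem.type} and Propositions \ref{prop.struct} and \ref{prop.normal}, $A^!\cong B(C)^\theta$ for some self-injective $C$ and some $\theta$. Then $B(C)$ is Koszul, so $\dim C\geq4$ and $A\cong A(C)^\theta$ by Theorem \ref{thm.kos}.

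By Lemma \ref{lem.Q}, $Q(A^!)\cong\Gamma^\theta$, and hence $C(A)\cong C$. The hyperplane $A^!_1\subset Q(A^!)_1$ determines $\lambda_C$ up to a scalar. It therefore determines the Nakayama automorphism, whose restriction to $C$ is $\theta^{-1}$.

(2) By (1), $A\sim A(C(A))$, which proves one implication. If $A\sim A'$, then $A^!\sim A'^!$, and $C(A)\cong C(A')$ by Lemma \ref{lem.Z} and Definition \ref{def.CA}.
\end{proof}

Next we recover the ambient plane.

\begin{lemma}\label{lem.plane}
Let $A\in\cG$ with $C(A)$ Frobenius of dimension $m$, and suppose that $A^!$ has a regular normal (resp.\ central) element $w$ of degree $2$. Then $A\cong S/(f)$, where $S$ is a Koszul algebra of global dimension $3$ and type $(3,3)$, and $f\in S_2$ is regular and normal (resp.\ central). If $m=4$, then $S$ is a quantum polynomial algebra.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.hyp} and \eqref{eq.hilb}, $A^!/(w)$ is Koszul of type $(0,-3)$, with Hilbert series $(1+t)(1+(m-2)t+t^2)$. Its dual $S$ has global dimension $3$, and has type $(3,3)$ by Lemma \ref{lem.type}. By Lemma \ref{lem.hyp}, $f=w^!$ has the required properties. If $m=4$, then $H_S(t)=(1-t)^{-3}$. So $S$ is an AS-regular algebra of dimension $3$ generated in degree $1$, and such algebras are noetherian \cite[Theorem 8.1]{ATV}.
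\end{proof}

\begin{theorem}\label{thm.frob}
Let $A\in\cG$ with $C(A)$ Frobenius. Then $A\sim S/(f)$ for a Koszul algebra $S$ of global dimension $3$ and type $(3,3)$ and a regular central element $f\in S_2$. If $\dim C(A)=4$, we can take $S/(f)\in\cA^c_{3,1}$.
\end{theorem}

\begin{proof}
Let $\lambda_0$ be a Frobenius form on $C=C(A)$. Take $L=C[s^{\pm1}]$ with $s$ central of degree $1$, and put $\lambda(cs)=\lambda_0(c)$. This is a dualizing pair, so $B(L,\lambda)\cong B(C)^\theta$ for some $\theta$ by Proposition \ref{prop.normal}. The element $s^2\in B(L,\lambda)$ is regular and central. Now apply Lemma \ref{lem.plane} to $A(C)^\theta\sim A$.
\end{proof}

\begin{theorem}\label{thm.noeth}
For $A\in\cG$, the following are equivalent:
\begin{enumerate}
\item $A$ is noetherian.
\item $A$ has subexponential growth.
\item $\dim C(A)=4$.
\item $A\sim A'$ for some $A'\in\cA^c_{3,1}$.
\end{enumerate}
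In particular, $\cA_{3,1}$ and $\cA^c_{3,1}$ are the same up to graded Morita equivalence.
\end{theorem}

\begin{proof}
A noetherian connected graded algebra has subexponential growth \cite[Theorem 0.1]{SZ}, so (1) implies (2). Theorems \ref{thm.class} and \ref{thm.kos}\,(2) show that (2) implies (3). If (3) holds, then $C(A)$ is Frobenius, and (4) follows from Theorem \ref{thm.frob}. If (4) holds, then $A$ and $A'$ are twists of the same algebra $A(C(A))$ by Theorem \ref{thm.class}, so $A$ is noetherian.
\end{proof}

\begin{theorem}\label{thm.equiv}
For noetherian $A,A'\in\cG$, the following are equivalent:
\begin{enumerate}
\item $\GrMod A\cong\GrMod A'$.
\item $\Projn A\cong\Projn A'$.
\item $C(A)\cong C(A')$.
\end{enumerate}
If $k$ is algebraically closed of characteristic $0$ and $A,A'\in\cA_{3,1}$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
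\item $\GrMod A^!\cong\GrMod A'^!$.
\item $\Projn A^!\cong\Projn A'^!$.
\item $\uCM^\ZZ(A)\cong\uCM^\ZZ(A')$ (the stable categories of graded Cohen--Macaulay modules).
\item $\mathcal D^b(\fmod C(A))\cong\mathcal D^b(\fmod C(A'))$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have (1)$\Leftrightarrow$(3) by Theorem \ref{thm.class}, and (1)$\Rightarrow$(2) by Lemma \ref{lem.Z}.

The implication (2)$\Rightarrow$(1) is standard, and we recall the argument. By Theorem \ref{thm.noeth} we may assume $A,A'\in\cA^c_{3,1}$, so both are AS-Gorenstein of dimension $2$ and parameter $1$. Serre duality \cite[Theorem 2.3]{YZ} gives isomorphisms, natural in $\cM\in\tails A$,
$$
\Hom(\cM,\cA(j-1))\cong\Ext^1(\cA(j),\cM)^*,\qquad\Hom(\cA(j),\cM)\cong\Ext^1(\cM,\cA(j-1))^*.
$$
By Yoneda's lemma, each of $\cA(j)$ and $\cA(j-1)$ determines the other. So an equivalence sending $\cA$ to $\cA'$ sends $\cA(j)$ to $\cA'(j)$ for all $j$. Since $A$ has depth $2$, we have $\Hom(\cA(i),\cA(j))=A_{j-i}$, and likewise for $A'$. The induced maps on the spaces $\Hom(\cA(-i-1),\cA(-i))$ are maps $g_i$ as in Lemma \ref{lem.Z}.

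Finally, \cite[Theorem 5.12]{HMW} shows for $A,A'\in\cA_{3,1}$ that each of (4)--(7) follows from (1) and implies (3).
\end{proof}

\begin{corollary}\label{cor.bij}
The sets of isomorphism classes of noncommutative central conics, of noncommutative conics, and of the schemes $\Projn A$ with $A\in\cG$ noetherian all coincide. The assignment $C\mapsto\Projn A(C)$ is a bijection onto this set from the set of isomorphism classes of $4$-dimensional Frobenius algebras.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm.class}, \ref{thm.noeth} and \ref{thm.equiv}.
\end{proof}

If $k$ is algebraically closed of characteristic $0$, it follows that the table in \cite[Theorem 5.15]{HMW} lists all noncommutative conics. By \cite[Theorem 5.10]{HMTW}, they then also correspond bijectively to the noncommutative affine pencils of conics.

Together with Theorem \ref{thm.class}, the next result describes $\cA_{3,1}$ and $\cA^c_{3,1}$ up to isomorphism of graded algebras.

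\begin{theorem}\label{thm.iso}
Let $C$ be a $4$-dimensional Frobenius algebra and let $\theta\in\Aut C$. Then $A(C)^\theta\in\cA_{3,1}$ if and only if the right $C$-module $D\otimes_CD$ is generated by an eigenvector $w$ of $\theta$. Moreover, $A(C)^\theta\in\cA^c_{3,1}$ if and only if such a $w$ can be chosen with $\theta(w)=w$ and $cw=w\theta^2(c)$ for all $c\in C$.
\end{theorem}

\begin{proof}
Put $L=\Gamma^\theta$, $\lambda=\lambda_C$ and $B=B(C)^\theta$. By Lemmas \ref{lem.hyp} and \ref{lem.plane}, we must decide when $B$ has a regular normal (resp.\ central) element $w\in B_2=L_2$. By Remark \ref{rem.loc}, such an element is a unit of $L=B[w^{-1}]$. As $L$ is strongly graded and $\dim L_2=\dim C$, an element $w\in L_2$ is a unit if and only if it generates $L_2$ as a right $C$-module.

Let $w\in L_2$ be a unit. It is normal in $B$ if and only if conjugation by $w$ preserves $\ker\lambda$. With products taken in $L$, we have
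$$
\lambda(wxw^{-1})=\lambda(xw^{-1}\mu(w))\qquad(x\in L_1).
$$
So $w$ is normal if and only if $\mu(w)\in kw$. Since $\mu=\theta^{-1}$ on $L_2$, the first claim follows.

If $w$ is central in $B$, it is central in $L$, so it commutes with $C$ and $\mu(w)=w$. Conversely, these two conditions give $\lambda(wxw^{-1}c)=\lambda(xc)$ for all $x\in L_1$ and $c\in C$, so $w$ commutes with $L_1$. Finally, $c*w=w*c$ means that $cw=w\theta^2(c)$ in $\Gamma$.
\end{proof}

\section{Explicit examples}

\subsection{Conics}

\begin{example}
Direct computation of the Casimir elements gives
$$
A(M_2(k))\cong k[x,y,z]/(z^2+xy),\qquad A(k^4)\cong k\<e_1,\dots,e_4\>/(e_1^2,\dots,e_4^2,\ e_1+\dots+e_4).
$$
The automorphism groups of $M_2(k)$ and $k^4$ are $\mathrm{PGL}_2(k)$ and $S_4$. In both cases the trace identifies $D\otimes_CD$ with $C$ equivariantly, and $w=1$ shows that every $A(C)^\theta$ lies in $\cA_{3,1}$. For $C=M_2(k)$ and $\theta(c)=gcg^{-1}$, the element $w=g^{-2}$ shows that $A(C)^\theta\in\cA^c_{3,1}$. For $C=k^4$, we have $A(C)^\theta\in\cA^c_{3,1}$ exactly when $\theta^2=1$. Since a conic is smooth exactly when $C(A)$ is semisimple \cite[Theorem 5.5]{MU}, we recover \cite[Theorem 1.5]{CLW}, including the two noncentral cases found there.
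\end{example}

\begin{example}
Let $C=k[u]/(u^2)\times k\times k$. Let $\theta(u)=qu$ with $q\in k^\times$ and $q^2\neq1$, and let $\theta$ fix the last two factors. On the top of the module $D\otimes_CD$, $\theta$ acts on the three blocks by $q^{-2},1,1$. So no generator is an eigenvector, and $A(C)^\theta$ is a noetherian algebra in $\cG\setminus\cA_{3,1}$.
\end{example}

\begin{example}\label{ex.nonK}
Let $P=k\<x,y\>/(x^2y-yx^2,\ xy^2-y^2x)$ be the cubic AS-regular algebra, and put $A=P[z]/(x^2,z^2)$. The sequence $(x^2,z^2)$ is regular and central. So $A$ is a noetherian AS-Gorenstein algebra of type $(2,1)$, generated in degree $1$, with $H_A(t)=(1+t)/(1-t)^2$. It is not quadratic, since $xy^2-y^2x\neq0$ in $k\<x,y\>/(x^2)$. Thus $A$ is not graded Morita equivalent to a conic, and the Koszul hypothesis is needed in Theorem \ref{thm.noeth}.
\end{example}

\subsection{Quadric hypersurfaces of higher dimension}

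Let $k$ be algebraically closed of characteristic not $2$, and let $n\geq4$. Let $V$ have the basis $a,b,x,y,z_1,\dots,z_{n-4}$, and let $\beta\in\mathrm{GL}(V)$ interchange $a$ and $b$ and fix the other basis elements. Put
$$
S=k[x,z_1,\dots,z_{n-4}]\<a,b,y\>/(ab+ba+x^2,\ ay-yb,\ by-ya),
$$
where $x$ and the $z_i$ are central. Adjoining $a,b,y$ in this order exhibits $S$ as a graded iterated Ore extension. So $S$ is an $n$-dimensional quantum polynomial algebra, and $S$, $S/(x)$ and $S/(y)$ are domains. We have $vy=y\beta(v)$ for all $v\in V$, so $xy$ is regular and normal.

\begin{theorem}\label{thm.counter}
The algebra $A=S/(xy)\in\cA_{n,1}$ is not graded Morita equivalent to any algebra in $\cA^c_{n,1}$.
\end{theorem}

\begin{proof}
Write $A=T(V)/(R)$. Suppose that $A\sim A'=S'/(f')=T(V')/(R')$ with $f'$ central. Choose $g_i:V\to V'$ as in Lemma \ref{lem.Z}, and identify $V'$ with $V$ so that $g_0=1$. Put $h_0=g_1$ and $h_1=g_1^{-1}g_2$. Then
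\begin{equation}\label{eq.h}
(h_0\otimes h_1)(R)=R,\qquad R'=(1\otimes h_0)(R)=(h_0\otimes h_0h_1)(R).
\end{equation}

{\bf Step 1:} \emph{Both $h_0$ and $h_1$ fix the lines $kx$ and $ky$.}
Since $A/(x)$ and $A/(y)$ are domains, the only tensors of rank one in $R$ are the multiples of $x\otimes y$ and $y\otimes x$. By \eqref{eq.h}, either $h_0$ and $h_1$ both fix the two lines, or both interchange them. For $u\in\{x,y\}$, put
$$
E_u=\{p\in V^*\mid p(u)=1,\ (p\otimes q)(R)=0\text{ for some }0\neq q\in V^*\}.
$$
If the lines are interchanged, then a scalar multiple of $h_0^*$ maps $E_x$ onto $E_y$. For $p\in E_x$, the relations $x\otimes v-v\otimes x$ force $q\in kp$. For $p\in E_y$, the relations $v\otimes y-y\otimes\beta(v)$ force $q\in k(p\circ\beta)$. The remaining relations give
\begin{align*}
E_x&=\{p\mid p(x)=1,\ p(y)=0,\ 2p(a)p(b)=-1\},\\
E_y&=\{p\mid p(y)=1,\ p(x)=0,\ p(a)^2+p(b)^2=0,\ p(z_i)(p(a)-p(b))=0\text{ for all }i\}.
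\end{align*}
The variety $E_x$ is irreducible. The variety $E_y$ is reducible, since it lies in the union of the hyperplanes $p(a)=\pm\sqrt{-1}\,p(b)$ but in neither of them. So the lines are not interchanged.

{\bf Step 2:} \emph{On $\overline V=V/(kx+ky)$, the maps $h_0$ and $h_1$ are proportional to a graded automorphism $\rho$ of
$$\overline A=A/(x,y)=\big(k\<a,b\>/(ab+ba)\big)[z_1,\dots,z_{n-4}].$$}
Write $h_i(x)=c_ix$. Applying $h_0\otimes h_1$ to $x\otimes v-v\otimes x$ and using that $x$ is central, we find $x\otimes(c_0h_1(v)-c_1h_0(v))\in R$. Hence $c_0h_1(v)-c_1h_0(v)\in ky$ for all $v$. So $h_1$ is proportional on $\overline V$ to the map $\rho$ induced by $h_0$. By \eqref{eq.h}, $\rho\otimes\rho$ preserves the image of $R$ in $\overline V\otimes\overline V$, which is the relation space of $\overline A$.

{\bf Step 3:} \emph{$\rho^2$ is proportional to $\beta$ on $\overline V$.}
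Let $\epsilon\in R'^*$ be the functional of Lemma \ref{lem.hyp} for $A'=S'/(f')$. By Step 1, $x\otimes y$ and $y\otimes x$ lie in $R'$. Equation \eqref{eq.central} for $x\otimes y\otimes x$ gives $\epsilon(x\otimes y)=\epsilon(y\otimes x)$. If this value were zero, both tensors would be relations of $S'$. The alternating tensors $x\otimes y\otimes x\otimes\cdots$ would then give nonzero elements of $(S'^!_j)^*$ for all $j$, whereas $S'$ is Koszul of finite global dimension. So $\epsilon(x\otimes y)\neq0$.

For $v\in V$, the tensor
\begin{align*}
\omega&=(v\otimes x-x\otimes v)\otimes y+(x\otimes y)\otimes\beta(v)\\
&=v\otimes(x\otimes y)-x\otimes(v\otimes y-y\otimes\beta(v))
\end{align*}
lies in $(R\otimes V)\cap(V\otimes R)$. By \eqref{eq.h}, $(1\otimes h_0\otimes h_0h_1)(\omega)$ lies in $(R'\otimes V)\cap(V\otimes R')$. Applying \eqref{eq.central} to it and reducing modulo $kx+ky$, we get
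$$
\epsilon(x\otimes h_0(y))\;h_0h_1\beta(v)\equiv\epsilon(h_0(x)\otimes h_0h_1(y))\;v .
$$
Both scalars are nonzero by Step 1 and the previous paragraph. The claim follows from Step 2 and $\beta^2=1$.

{\bf Step 4:} The central elements of degree $1$ in $\overline A$ form the span of the $z_i$. So $\rho$ induces a graded automorphism of $k\<a,b\>/(ab+ba)$. It preserves the line spanned by $a\otimes b+b\otimes a$, and therefore permutes the lines $ka$ and $kb$. Its square fixes both lines, while $\beta$ interchanges them. This contradicts Step 3.
\end{proof}

\begin{remark}
For $n=4$, Theorem \ref{thm.counter} answers the question in \cite[Section 1]{MUW} in the negative. The equation $xy$ is reducible, and we do not know whether there are smooth or irreducible quadric surfaces with the same property.
\end{remark}

\end{document}
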